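\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[a4paper, twoside=false, vmargin={2cm,3cm}, includehead]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
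\newcommand{\nnorm}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\uAv}{\operatorname{\overline{Av}}}

\begin{document}

\title[Multiplicative weights without nilmanifolds]{Multiple ergodic theorems with multiplicative weights, without nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Host proved that polynomial multiple ergodic averages of commuting transformations converge in the mean when they are weighted by a bounded multiplicative function that has a mean value on every arithmetic progression. We give a short proof of this theorem. It uses no structure theorem for multiplicative functions, no inverse theorem for the Gowers norms, and no nilmanifolds. These are replaced by an elementary argument based on tiling a large cube by small ones. The same proof gives an asymptotic formula that is uniform over all multiplicative functions bounded by $1$.
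\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $T_1,\dots,T_\ell$ be commuting invertible measure preserving transformations of a probability space $(X,\mu)$, and let $F_1,\dots,F_\ell\in L^\infty(\mu)$. Two basic facts are known about the products $T_1^nF_1\cdots T_\ell^nF_\ell$. By a theorem of H.~Furstenberg and Y.~Katznelson~\cite{FK}, their integrals are positive on average when all the $F_j$ equal the indicator of one set of positive measure. By a theorem of T.~Tao~\cite{Tao}, their averages converge in the mean. N.~Frantzikinakis and B.~Host~\cite{FH} showed that both facts persist when $n$ is confined to certain arithmetic sets, for example to the integers with an odd number of prime factors. They derived this from a theorem on multiplicative weights, whose model case is the following (the terms are defined in Section~\ref{SS:results}).

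\begin{theoremA}
For every $f\in\CM_{conv}$ the averages
$$
\frac1N\sum_{n=1}^N f(n)\,T_1^nF_1\cdots T_\ell^nF_\ell
$$
have a limit in $L^2(\mu)$. The limit vanishes when $f$ is aperiodic.
\end{theoremA}

The proofs that we know of all pass through nilmanifolds. The one in~\cite{FH} rests on the structure theorem for multiplicative functions of~\cite{FHs}. That theorem in turn needs the inverse theorem for the Gowers norms~\cite{GTZ}, the quantitative theory of nilmanifold orbits~\cite{GT}, and a long further equidistribution argument. A second proof, in~\cite{FHw}, avoids the inverse theorem. It uses the ergodic structure theorem of B.~Host and B.~Kra to approximate correlation sequences in two variables by nilsequences, and then has to control the correlations of $f$ with nilsequences. Qualitative treatments of such correlations are available~\cite{FFKL,BR}, but they too rely on the theory of orbits and joinings of nilsystems.

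In this article we prove the general theorem of~\cite{FH} without any of these tools. We import two things. One is M.~Walsh's convergence theorem, which is the unweighted case, in its uniform form. The other is the basic theory of the Host--Kra factors $\CZ_k$, up to the fact that $\CZ_k$ is an abelian group extension of $\CZ_{k-1}$. Neither concerns multiplicative functions. The only information we need on the distribution of primes is $\sum_p1/p=\infty$. The work previously done on nilmanifolds is done by the next statement, which is contained in Lemma~\ref{L:span} and Proposition~\ref{P:key}.

\begin{theoremB}
Let $(Y,\nu,S)$ be an ergodic system and $k\geq2$. Then $L^2(\CZ_k)\ominus L^2(\CZ_{k-1})$ is spanned by functions $\phi$ of modulus $1$ such that $\int\phi\otimes\overline\phi\,d\lambda=0$ for all distinct $p,q\in\N$ and every joining $\lambda$ of $S^p$ and $S^q$.
\end{theoremB}

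The idea is that a $k$-dimensional cube with sides $th_1,\dots,th_k$ is tiled by $t^k$ cubes with sides $h_1,\dots,h_k$. Passing from $S$ to $S^t$ therefore raises the $k$-th multiplicative derivative of $\phi$ to the power $t^k$, up to terms of lower order. A non-zero correlation would force the $d$-th power of this derivative to be of lower order, where $d=|p^k-q^k|$. A second tiling, with $t=d$, then shows that $\phi$ itself is of lower order, which is false.

To deduce Theorem~A we test the averages against bounded functions that may vary with $N$. The resulting scalar sequences generate a system which is ergodic, by Walsh's theorem, and of finite order, by van der Corput's inequality. On such a system, the orthogonality in Theorem~B and the criterion of H.~Daboussi and I.~K\'atai show that a multiplicative function can correlate only with the periodic part.

Several of these ideas are borrowed. Combining Walsh's theorem with van der Corput estimates to study correlation sequences is due to Frantzikinakis~\cite{F}. Feeding joinings of $S^p$ and $S^q$ into the orthogonality criterion comes from~\cite{BSZ,ALR}. For nilsystems, Theorem~B is essentially in~\cite{FFKL}, where the exponents $p^k$ and $q^k$ arise from commutators in a Lie group, as they do in~\cite{FHs}. The rule that dilation by $t$ acts as the $t^k$-th power also appears in the symbol calculus for nilcharacters of~\cite[Appendix~E]{GTZ}. Our contribution is to prove this orthogonality directly in an arbitrary ergodic system, and to reduce mean convergence to it without approximating by nilsequences.

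\subsection{Convergence and recurrence results}\label{SS:results}
We first fix the terminology. For multiplicative functions we follow~\cite{FH}.

\begin{definition}
We write $\CM$ for the set of $f\colon\N\to\C$ with $|f|\leq1$ and $f(mn)=f(m)f(n)$ for all coprime $m,n$. Such an $f$ belongs to $\CM_{conv}$ if
$$
M_f(a,b):=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(an+b)
$$
exists for all $a,b\in\N$. It is \emph{aperiodic} if all these limits are $0$.
\end{definition}

\begin{definition}
Let $T_1,\dots,T_\ell$ be commuting invertible measure preserving transformations of a probability space $(X,\mu)$, and put $T^{\vec n}:=T_1^{n_1}\cdots T_\ell^{n_\ell}$. A \emph{polynomial product} is a sequence of the form
\begin{equation}\label{E:V}
V_n=T^{\vec p_1(n)}F_1\cdots T^{\vec p_m(n)}F_m,\qquad n\in\Z,
\end{equation}
where $\vec p_1,\dots,\vec p_m\colon\Z\to\Z^\ell$ are polynomials and $F_1,\dots,F_m\in L^\infty(\mu)$. We always normalize so that $|F_j|\leq1$.
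\end{definition}

Here is the main theorem of~\cite{FH} in full generality.

\begin{theorem}[{\cite[Theorem~1.1]{FH}}]\label{T:1}
If $f\in\CM_{conv}$ and $(V_n)$ is a polynomial product, then the averages $\frac1N\sum_{n=1}^Nf(n)V_n$ converge in $L^2(\mu)$. If $f$ is aperiodic, they converge to $0$.
\end{theorem}

We prove a stronger statement. For $r\in\N$ let
\begin{equation}\label{E:W}
W_{r,n}:=\lim_{H\to\infty}\frac1H\sum_{h=1}^HV_{n+r!h}.
\end{equation}
By Theorem~\ref{T:Walsh} below, this limit exists in $L^2(\mu)$ and has period $r!$ in $n$.

\begin{theorem}\label{T:2}
Every polynomial product $(V_n)$ satisfies
$$
\lim_{r\to\infty}\ \limsup_{N\to\infty}\ \sup_{f\in\CM}\ \norm{\frac1N\sum_{n=1}^Nf(n)\,(V_n-W_{r,n})}_{L^2(\mu)}=0.
$$
\end{theorem}

Convergence and recurrence along arithmetic sets follow from Theorem~\ref{T:1}, much as in~\cite{FH}.

\begin{corollary}\label{C:sets}
Let $\Gamma$ be a closed subgroup of the unit circle, with Haar measure $m_\Gamma$. Let $f\in\CM$ take values in $\Gamma$, and suppose that $\chi\circ f$ is aperiodic for every non-trivial character $\chi$ of $\Gamma$. Let $K\subset\Gamma$ have $m_\Gamma$-null boundary in $\Gamma$, and let $E$ be a shift of $f^{-1}(K)$. Then for every polynomial product $(V_n)$ we have, in $L^2(\mu)$,
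$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\one_E(n)V_n=m_\Gamma(K)\lim_{N\to\infty}\frac1N\sum_{n=1}^NV_n.
$$
\end{corollary}

\begin{remark}
When $m_\Gamma(K)>0$, this identity transfers the polynomial multiple recurrence theorem of~\cite{BL} from $\N$ to $E$. By Hal\'asz's theorem, the hypothesis covers the sets defined by a congruence on the number of prime factors; see~\cite{FH}. That article also records, as a consequence of~\cite{FHs}, that these sets are Gowers uniform. We neither use nor reprove that fact.
\end{remark}

\subsection{Notation and conventions}
We put $\N=\{1,2,\dots\}$ and $[N]=\{n\in\N\colon n\leq N\}$, and write $\E_{n\in I}$ for the average over a finite set $I$. A \emph{system} $(Y,\nu,S)$ is an invertible measure preserving transformation of a standard probability space. We write $SF=F\circ S$ and
$$
\Delta_hF:=S^hF\cdot\overline F,\qquad \Delta_\bh:=\Delta_{h_1}\cdots\Delta_{h_k}\quad\text{for }\bh=(h_1,\dots,h_k)\in\Z^k.
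$$
The $\sigma$-algebra of $S^{r!}$-invariant sets is denoted by $\CI_r$. An eigenfunction is \emph{rational} if its eigenvalue is a root of unity. For bounded $u\colon\N^k\to\C$ we let
$$
\uAv u:=\limsup_{H_k\to\infty}\cdots\limsup_{H_1\to\infty}\big|\E_{\bh\in[H_1]\times\cdots\times[H_k]}u(\bh)\big|.
$$
We write $\Av u$ for the same expression with limits and without the absolute value, when these limits exist.

\section{Main ingredients}

\subsection{Unweighted convergence}
We use Walsh's theorem in its version for arbitrary F\o lner sequences, for which see~\cite[Theorem~1.1]{ZK}. Applied to intervals, it reads as follows.

\begin{theorem}[Walsh~\cite{W}, Zorin-Kranich~\cite{ZK}]\label{T:Walsh}
For every polynomial product $(V_n)$ there is $V^*\in L^2(\mu)$ such that
$$
\lim_{H\to\infty}\sup_{n\in\Z}\norm{\E_{h\in[H]}V_{n+h}-V^*}_{L^2(\mu)}=0.
$$
\end{theorem}

Applying this on each residue class modulo $r!$, we see that the limit~\eqref{E:W} exists uniformly in $n$ and depends only on the class of $n$.

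\subsection{Seminorms, factors and phases}
Let $(Y,\nu,S)$ be an ergodic system. We recall some material from~\cite[Sections~3 and~4]{HK}; see also~\cite{HKb}. The measure $\nu^{[k]}$ on $Y^{\{0,1\}^k}$ is defined inductively: $\nu^{[0]}=\nu$, and $\nu^{[k+1]}$ is the relatively independent square of $\nu^{[k]}$ over the sets invariant under $S\times\cdots\times S$. By the mean ergodic theorem, used $k$ times, bounded functions $G_\epsilon$ satisfy
\begin{equation}\label{E:cube}
\int\prod_{\epsilon\in\{0,1\}^k}G_\epsilon(y_\epsilon)\,d\nu^{[k]}=\Av\int\prod_{\epsilon\in\{0,1\}^k}S^{\epsilon\cdot\bh}G_\epsilon\,d\nu.
\end{equation}
For the same reason, \eqref{E:cube} still holds if any $h_i$ is replaced by $h_i'-h_i$ and we average over $h_i,h_i'\in[H_i]$. The formula
$$
\nnorm F_k^{2^k}:=\Av\int\Delta_\bh F\,d\nu
$$
defines seminorms on $L^\infty(\nu)$. They increase with $k$, and $\nnorm F_k\leq\norm F_{L^{2^k}(\nu)}$. We have $\nnorm F_1=|\int F\,d\nu|$, and singling out the last or the first limit gives
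\begin{equation}\label{E:rec}
\nnorm F_{k+1}^{2^{k+1}}=\lim_{H\to\infty}\E_{h,h'\in[H]}\nnorm{\Delta_{h'-h}F}_k^{2^k}=\Av\Big|\int\Delta_\bh F\,d\nu\Big|^2,
\end{equation}
where $\bh$ ranges over $\N^k$.

\begin{theorem}[Host, Kra~{\cite[Section~4 and Proposition~6.3]{HK}}]\label{T:HK}
An ergodic system $(Y,\nu,S)$ has factors $\CZ_0\subset\CZ_1\subset\cdots$, with $\CZ_0$ trivial and $\CZ_1$ the Kronecker factor, such that for every $k\in\N$:
\begin{enumerate}[(i)]
\item A function $F\in L^\infty(\nu)$ has $\nnorm F_k=0$ if and only if $\E(F|\CZ_{k-1})=0$.
\item If $g\in L^\infty(\CZ_{k-1})$, then $g(y_{(1,\dots,1)})$ agrees $\nu^{[k]}$-almost everywhere with a function of the other $2^k-1$ coordinates.
\item The system $Z_k$ associated with $\CZ_k$ is an extension of $Z_{k-1}$ by a compact abelian group $U$. That is, $Z_k=Z_{k-1}\times U$, with Haar measure on $U$, and $S(z,u)=(Sz,u+\rho(z))$ for some measurable $\rho\colon Z_{k-1}\to U$.
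\end{enumerate}
\end{theorem}

\begin{remark}
Up to a reflection of the cube, (ii) is the definition of $\CZ_{k-1}$. Part (iii) is often called the weak structure theorem. It follows from Furstenberg's theory of isometric extensions and the symmetries of the measures $\nu^{[k]}$. In~\cite{HK} it precedes the long analysis of cocycles that produces nilmanifolds, none of which is needed here.
\end{remark}

\begin{definition}
A \emph{phase of degree $k\geq1$} is a measurable function $\phi$ of modulus $1$ such that $\Delta_n\phi$ is $\CZ_{k-1}$-measurable for every $n\in\N$, and $\nnorm\phi_k=0<\nnorm\phi_{k+1}$.
\end{definition}

In particular, a phase of degree $1$ is an eigenfunction.

\begin{lemma}\label{L:span}
For $k\in\N$, the space $L^2(\CZ_k)\ominus L^2(\CZ_{k-1})$ is the closed span of a family of phases of degree $k$.
\end{lemma}

\begin{proof}
Every bounded function is a linear combination of functions of modulus $1$. By (iii), the space is therefore spanned by the functions $\phi(z,u)=g(z)\chi(u)$, where $|g|=1$ and $\chi$ is a non-trivial character of $U$. Here $\Delta_n\phi$ does not depend on $u$. Moreover $\E(\phi|\CZ_{k-1})=0$ and $\E(\phi|\CZ_k)=\phi\neq0$, so (i) gives the condition on the seminorms.
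\end{proof}

\subsection{A van der Corput estimate}
Let $S$ be a homeomorphism of a compact metric space $Y$, let $y_i\in Y$, and let $N_i\to\infty$. We say that $(y_i,N_i)$ \emph{generates} the measure $\nu$ if
$$
\int\Psi\,d\nu=\lim_{i\to\infty}\E_{n\in[N_i]}\Psi(S^ny_i)\qquad\text{for all }\Psi\in C(Y).
$$
Such a measure is $S$-invariant. The next lemma is a standard application of V.~Bergelson's PET induction~\cite{B}; compare~\cite[Lemma~3.5]{FHK}.

\begin{lemma}\label{L:PET}
Suppose that $(y_i,N_i)$ generates an ergodic measure $\nu$. For a family $\CP=(\vec p_1,\dots,\vec p_m)$ of polynomials $\Z\to\Z^\ell$ and $\Psi\in C(Y)$, let
$$
\Lambda_\CP(\Psi):=\limsup_{i\to\infty}\ \sup_{|F_1|,\dots,|F_m|\leq1}\norm{\E_{n\in[N_i]}\Psi(S^ny_i)\,V_n}_{L^2(\mu)},
$$
with $V_n$ as in~\eqref{E:V}. Then there is $s\in\N$ such that $\Lambda_\CP(\Psi)\leq\nnorm\Psi_s$ for all $\Psi\in C(Y)$.
\end{lemma}

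\begin{proof}
Fix a bound $D$ for the degrees. The \emph{type} of $\CP$ is $(\tau_D,\dots,\tau_1)$, where $\tau_d$ is the number of distinct leading coefficient vectors among the members of degree $d$. Types are well ordered lexicographically. We show by induction on the type that $s$ exists and depends only on the type and on $m$.

Deleting constant members preserves the type and does not decrease $\Lambda_\CP$, so we assume there are none. If $\CP$ is empty, then $\Lambda_\CP(\Psi)=\nnorm\Psi_1$. Otherwise let $\vec p_1$ have the least degree $d$. For $h\in\Z$ let $\CP_h$ consist of the $2m$ polynomials
$$
\vec p_j(n+h)-\vec p_1(n),\qquad \vec p_j(n)-\vec p_1(n),\qquad j\in[m].
$$
Passing to $\CP_h$ preserves $\tau_D,\dots,\tau_{d+1}$ and lowers $\tau_d$ by one. Only finitely many types occur as $h$ varies, so by induction one $s$ serves for every $\CP_h$.

Put $u_n=\Psi(S^ny_i)V_n$. Van der Corput's inequality states that
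$$
\norm{\E_{n\in[N_i]}u_n}_{L^2(\mu)}^2\leq\E_{h,h'\in[H]}\big|\E_{n\in[N_i]}\langle u_{n+h'-h},u_n\rangle\big|+O\big(\norm\Psi_\infty^2H/N_i\big).
$$
Composing the integrand of each inner product with $T^{-\vec p_1(n)}$, we obtain
$$
\Lambda_\CP(\Psi)^2\leq\E_{h,h'\in[H]}\Lambda_{\CP_{h'-h}}(\Delta_{h'-h}\Psi)\leq\E_{h,h'\in[H]}\nnorm{\Delta_{h'-h}\Psi}_s.
$$
Let $H\to\infty$. By H\"older's inequality and~\eqref{E:rec}, $\Lambda_\CP(\Psi)\leq\nnorm\Psi_{s+1}$.
\end{proof}

\subsection{The orthogonality criterion}
Multiplicativity is used only in the following classical inequality.

\begin{lemma}[Daboussi~\cite{D}, K\'atai~\cite{K}]\label{L:Katai}
Let $P$ be a finite set of primes with $\sigma:=\sum_{p\in P}1/p\geq1$. For $f\in\CM$ and $a\colon\N\to\C$ with $|a|\leq1$,
$$
\big|\E_{n\in[N]}f(n)a(n)\big|\leq\frac3{\sqrt\sigma}+\Big(\sum_{\substack{p,q\in P\\p\neq q}}\big|\E_{n\in[N/\max(p,q)]}a(pn)\overline{a(qn)}\big|\Big)^{1/2}+o(1),
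$$
where $o(1)$ tends to $0$ as $N\to\infty$, uniformly in $f$ and $a$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\E_{n\in[N]}\big|\sum_{p\in P}\one_{p|n}-\sigma\big|^2\leq\sigma+o(1)$. Hence $\sigma\,\E_{n\in[N]}f(n)a(n)$ is within $\sqrt\sigma+o(1)$ of
$$
\frac1N\sum_{n\leq N}\ \sum_{p\in P,\ pn\leq N}f(pn)a(pn).
$$
Replacing $f(pn)$ by $f(n)f(p)$ changes this by at most $2\sum_pp^{-2}\leq1$. Now remove $f(n)$ by the Cauchy--Schwarz inequality in $n$, and expand the square. The terms with $p=q$ contribute at most $\sigma$, and the others at most the sum over $p\neq q$ in the statement. Taking square roots and dividing by $\sigma$ gives the result.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem B}
The powers of $S$ need not be ergodic, so we work with measures slightly more general than joinings.

\begin{proposition}\label{P:key}
Let $(Y,\nu,S)$ be an ergodic system, and let $\phi$ be a phase that is not a rational eigenfunction. Let $p,q\in\N$ be distinct. Let $\lambda$ be an $S^p\times S^q$-invariant probability measure on $Y\times Y$ whose marginals are at most $C\nu$, for some constant $C$. Then $\int\phi\otimes\overline\phi\,d\lambda=0$.
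\end{proposition}

\begin{proof}
Let $k$ be the degree of $\phi$; by symmetry assume $p>q$. If $k=1$, then $S\phi=\zeta\phi$ where $\zeta$ is not a root of unity. So $\phi\otimes\overline\phi$ is an eigenfunction of $S^p\times S^q$ with eigenvalue $\zeta^{p-q}\neq1$, and its integral is $0$.

Let $k\geq2$. We first say what ``lower order'' means. A function $b(\bh,y,y')$ on $\N^k\times Y\times Y$ is \emph{elementary} if it is a product $b_1\cdots b_k$ of bounded measurable functions, where $b_i$ does not depend on $h_i$. Let $\CB$ be the set of bounded measurable functions that are limits of finite sums of elementary functions in the seminorm
$$
\norm b:=\uAv\int|b(\bh,y,y')|\,d\lambda(y,y').
$$
Then $\CB$ is an algebra, it is stable under conjugation, and it contains every bounded function that is a limit of its elements. Put
$$
A(\bh):=\int\Delta_\bh\phi\,d\nu,\qquad\bh\in\N^k.
$$
By~\eqref{E:rec}, $\Av|A|^2=\nnorm\phi_{k+1}^{2^{k+1}}>0$.

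\medskip\noindent\emph{Step 1. If $g\in L^\infty(\CZ_{k-1})$ and $\bj\in\Z_{\geq0}^k$, then $g(S^{\bj\cdot\bh}y)$ and $g(S^{\bj\cdot\bh}y')$ lie in $\CB$.}

If some $j_i$ is $0$, these functions are elementary. Next take $\bj=(1,\dots,1)$. By Theorem~\ref{T:HK}(ii), $g(y_\bj)$ is a limit in $L^2(\nu^{[k]})$ of finite sums of products $\prod_{\epsilon\neq\bj}G_\epsilon(y_\epsilon)$ of bounded functions. Each function $\prod_{\epsilon\neq\bj}G_\epsilon(S^{\epsilon\cdot\bh}y)$ is elementary. So the claim follows from~\eqref{E:cube}, applied to the squared error, and the bound on the marginals of $\lambda$. For general $\bj\in\N^k$, substitute $j_ih_i$ for $h_i$. This preserves elementary functions and multiplies the seminorm by at most $j_1\cdots j_k$.

\medskip\noindent\emph{Step 2. For every $t\in\N$, the functions $A(\bh)^{t^k}\,\overline{\Delta_{t\bh}\phi(y)}$ and $A(\bh)^{t^k}\,\overline{\Delta_{t\bh}\phi(y')}$ lie in $\CB$.}

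Let $A_N(\bh,y):=\E_{n\in[N]}\Delta_\bh\phi(S^ny)$, whose integral over $Y$ is $A(\bh)$. By~\eqref{E:rec},
\begin{equation}\label{E:AN}
\Av\int|A_N-A|^2\,d\nu=\E_{n,n'\in[N]}\nnorm{\Delta_{n'-n}\phi}_k^{2^k}-\nnorm\phi_{k+1}^{2^{k+1}}\longrightarrow0\quad\text{as }N\to\infty.
\end{equation}
Moreover,
$$
A_N\cdot\overline{\Delta_\bh\phi}=\E_{n\in[N]}\Delta_\bh(\Delta_n\phi).
$$
Evaluate this identity at $S^{\bj\cdot\bh}y$, where $\bj\in\Z_{\geq0}^k$. The right side is then in $\CB$ by Step~1, because $\Delta_n\phi$ is $\CZ_{k-1}$-measurable. Let $N\to\infty$. By~\eqref{E:AN}, the bound on the marginals and the invariance of $\nu$, we get
\begin{equation}\label{E:tile}
A(\bh)\,\overline{\Delta_\bh\phi(S^{\bj\cdot\bh}y)}\in\CB.
\end{equation}
Any $\psi$ of modulus $1$ satisfies the telescoping identity $\Delta_{th}\psi=\prod_{j=0}^{t-1}S^{jh}\Delta_h\psi$. Using it in each of the $k$ directions gives the tiling identity
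$$
\Delta_{t\bh}\phi(y)=\prod_{\bj\in\{0,\dots,t-1\}^k}\Delta_\bh\phi(S^{\bj\cdot\bh}y).
$$
The claim follows on multiplying~\eqref{E:tile} over these $t^k$ values of $\bj$. The argument for $y'$ is the same.

\medskip\noindent\emph{Step 3. For every $t\in\N$ and $b\in\CB$ we have $\uAv\int b\cdot\Delta_{t\bh}\phi(y)\,d\lambda=0$.}

We may assume that $b$ is elementary, with factors bounded by $1$. Let $I=\prod_i[H_i]$ and $J=\prod_i[tH_i]$. Taking $t\bh$ as the new variable,
$$
\E_{\bh\in I}\ b\cdot\Delta_{t\bh}\phi(y)=t^k\,\E_{\bh\in J}\ b'\cdot\phi(S^{h_1+\cdots+h_k}y),
$$
where $b'$ is the product of the rescaled $b$, the other $2^k-1$ factors of the derivative, and the indicators $\one_{t|h_i}$. Since $k\geq2$, each indicator is independent of some variable. Hence $b'$ is again elementary, with factors bounded by $1$. We remove these factors by using the Cauchy--Schwarz inequality once for each variable:
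$$
\big|\E_{\bh\in J}\ b'\cdot\phi(S^{h_1+\cdots+h_k}y)\big|^{2^k}\leq\E_{\bh,\bh'\in J}\ \Delta_{\bh'-\bh}\phi(S^{h_1+\cdots+h_k}y).
$$
The right side is non-negative, so its $\lambda$-integral is at most $C\,\E_{\bh,\bh'\in J}\int\Delta_{\bh'-\bh}\phi\,d\nu$. As $H_1,\dots,H_k\to\infty$ in turn, this tends to $C\nnorm\phi_k^{2^k}=0$. The claim follows by H\"older's inequality.

\medskip\noindent\emph{Step 4. Conclusion.}

Let $R=S^p\times S^q$ and $\Theta=\phi\otimes\overline\phi$. Let $\Theta^*$ be the limit of $\E_{n\in[N]}R^n\Theta$ in $L^2(\lambda)$. It is $R$-invariant and has the same integral as $\Theta$, so it suffices to show that $w:=|\Theta^*|^{2^k}$ vanishes. In $L^2(\lambda)$ we have
$$
\Theta\,\overline{\Theta^*}=\lim_{N\to\infty}\E_{n\in[N]}\ \overline{\Delta_{pn}\phi}\otimes\Delta_{qn}\phi.
$$
Apply to both sides the operator $\Delta_\bh$ formed with $R$ in place of $S$. For each $N$ the average on the right becomes an element of $\CB$, by Step~1. All functions are bounded by $1$ and $R$ preserves $\lambda$, so convergence persists, uniformly in $\bh$. Therefore
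$$
w(y,y')\,\Delta_{p\bh}\phi(y)\,\overline{\Delta_{q\bh}\phi(y')}\in\CB.
$$
Multiply by the first function of Step~2 with $t=p$, and by the conjugate of the second with $t=q$. With $d:=p^k-q^k\geq1$, this gives
$$
w\,|A|^{2q^k}A^d\in\CB.
$$
Conjugate this function, raise it to the power $c:=d^{k-1}$, and multiply by the first function of Step~2 with $t=d$. We obtain
$$
b:=w^c\,|A|^{2cp^k}\,\overline{\Delta_{d\bh}\phi(y)}\in\CB.
$$
Step~3, for this $b$ and $t=d$, says that $\int w^c\,d\lambda\cdot\uAv|A|^{2cp^k}=0$. The second factor is at least $(\Av|A|^2)^{cp^k}>0$. Hence $w=0$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{T:2}}
We first combine Proposition~\ref{P:key} with the orthogonality criterion. Suppose that $(y_i,N_i)$ generates $\nu$, that $f_i\in\CM$, and that
\begin{equation}\label{E:L}
L(\Psi):=\lim_{i\to\infty}\E_{n\in[N_i]}f_i(n)\,\Psi(S^ny_i)
\end{equation}
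exists for all $\Psi\in C(Y)$. Then $|L(\Psi)|\leq\norm\Psi_{L^1(\nu)}$, so $L$ extends to a continuous linear functional on $L^1(\nu)$.

\begin{lemma}\label{L:rational}
If $\nu$ is ergodic, $s\geq0$ and $F\in L^2(\CZ_s)$, then $L(F)=\lim_{r\to\infty}L(\E(F|\CI_r))$.
\end{lemma}

\begin{proof}
As $r\to\infty$, $\E(F|\CI_r)$ converges to the projection of $F$ on the closed span of the rational eigenfunctions. So both sides are linear and continuous in $F$, and they agree on rational eigenfunctions, constants included. By Lemma~\ref{L:span}, it remains to consider a phase $\phi$ that is not a rational eigenfunction. Such a phase is an irrational eigenfunction or is orthogonal to $\CZ_1$, so its projection is $0$. We must show that $L(\phi)=0$.

Pass to a subsequence along which, for all primes $p\neq q$, the measures
$$
\E_{n\in[N_i/\max(p,q)]}\ \delta_{(S^{pn}y_i,\,S^{qn}y_i)}
$$
converge weakly to some $\lambda_{p,q}$. This measure is $S^p\times S^q$-invariant. Its marginals are at most $\max(p,q)\,\nu$, because $pn$ and $qn$ stay in $[N_i]$. For $\Psi\in C(Y)$ with $|\Psi|\leq1$, Lemma~\ref{L:Katai} gives
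$$
|L(\Psi)|\leq\frac3{\sqrt\sigma}+\Big(\sum_{p,q\in P,\ p\neq q}\Big|\int\Psi\otimes\overline\Psi\,d\lambda_{p,q}\Big|\Big)^{1/2}.
$$
Fix $P$ and let $\Psi\to\phi$ in $L^1(\nu)$. By the bound on the marginals, the inequality holds for $\phi$. Proposition~\ref{P:key} then gives $|L(\phi)|\leq3/\sqrt\sigma$, and $\sigma$ can be taken arbitrarily large.
\end{proof}

Next we construct the system to which this is applied. From now on $Y$ is the space of sequences $y\colon\Z\to\C$ with $|y|\leq1$, with the product topology. We let $(Sy)(n)=y(n+1)$ and $\Phi(y)=y(0)$.

\begin{lemma}\label{L:system}
Let $(V_n)$ be a polynomial product, let $G_i\in L^\infty(\mu)$ satisfy $|G_i|\leq1$, and define $y_i\in Y$ by $y_i(n)=\int G_iV_n\,d\mu$. If $(y_i,N_i)$ generates $\nu$, then $\nu$ is ergodic and $\Phi$ is $\CZ_s$-measurable for some $s$.
\end{lemma}

\begin{proof}
Let $\Psi(y)$ be a product of $t$ factors, each of the form $y(a)$ or $\overline{y(a)}$ with $a\in\Z$. Then
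$$
\Psi(S^ny_i)=\int_{X^t}\widetilde G_i\,\widetilde V_n\,d\mu^t,
$$
where $|\widetilde G_i|\leq1$ and $\widetilde V_n$ is the tensor product of the corresponding functions $V_{n+a}$ or $\overline{V_{n+a}}$. The sequence $(\widetilde V_n)$ does not depend on $i$. It is a polynomial product for the $\ell t$ commuting transformations of $X^t$ that act by some $T_j$ on one coordinate. By Theorem~\ref{T:Walsh}, there are numbers $c_i$ and $\ve_H\to0$ such that
$$
\big|\E_{h\in[H]}\Psi(S^{n+h}y_i)-c_i\big|\leq\ve_H\qquad\text{for all }n,i,H.
$$
So $\E_{h\in[H]}S^h\Psi$ has variance at most $\ve_H^2$ under each measure $\E_{n\in[N_i]}\delta_{S^ny_i}$, and hence under $\nu$. Thus the ergodic averages of $\Psi$ converge to a constant. By the Stone--Weierstrass theorem, the constants and these functions $\Psi$ span a dense subspace of $C(Y)$. Therefore $\nu$ is ergodic.

By Lemma~\ref{L:PET} there is $s\geq0$ such that, for all $\Psi\in C(Y)$,
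$$
\Big|\int\Psi\,\Phi\,d\nu\Big|=\lim_{i\to\infty}\Big|\int G_i\cdot\E_{n\in[N_i]}\Psi(S^ny_i)V_n\,d\mu\Big|\leq\nnorm\Psi_{s+1}.
$$
By approximation in $L^{2^{s+1}}(\nu)$, the bound $|\int\Psi\Phi\,d\nu|\leq\nnorm\Psi_{s+1}$ holds for all $\Psi\in L^\infty(\nu)$. Take $\overline\Psi=\Phi-\E(\Phi|\CZ_s)$. Then $\nnorm\Psi_{s+1}=0$ and $\int\Psi\Phi\,d\nu=\norm\Psi_{L^2(\nu)}^2$, so $\Phi=\E(\Phi|\CZ_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
All norms below are those of $L^2(\mu)$. Put $e_r:=\E_{n\in[r!]}\norm{W_{r,n}}^2\leq1$. For $t\geq r$, the function $W_{r,n}$ is the average of $W_{t,n'}$ over those $n'\in[t!]$ with $n'\equiv n\pmod{r!}$. By Pythagoras' theorem,
\begin{equation}\label{E:Pyth}
\E_{n\in[t!]}\norm{W_{t,n}-W_{r,n}}^2=e_t-e_r.
\end{equation}
Hence $e_r$ increases to a limit $e_\infty$. Fix $r$, and let $\gamma_r$ be the upper limit over $N$ in the theorem. It suffices to prove that $\gamma_r^2\leq2(e_\infty-e_r)^{1/2}$.

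Choose $N_i\to\infty$ and $f_i\in\CM$ such that
$$
D_i:=\E_{n\in[N_i]}f_i(n)(V_n-W_{r,n})
$$
satisfies $\norm{D_i}\to\gamma_r$. Put $G_i=\overline{D_i}/2$, so that $|G_i|\leq1$, and define $y_i$ as in Lemma~\ref{L:system}. After passing to a subsequence, $(y_i,N_i)$ generates a measure $\nu$ and the limits~\eqref{E:L} exist. By definition,
$$
L(\Phi)=\lim_{i\to\infty}\E_{n\in[N_i]}f_i(n)\int G_iV_n\,d\mu.
$$
Let $t\in\N$. As $H\to\infty$, the continuous functions $\E_{h\in[H]}S^{t!h}\Phi$ converge to $\E(\Phi|\CI_t)$ in $L^1(\nu)$. Their values at $S^ny_i$ converge to $\int G_iW_{t,n}\,d\mu$ uniformly in $n$ and $i$, since the limit~\eqref{E:W} is uniform. Hence
$$
L(\E(\Phi|\CI_t))=\lim_{i\to\infty}\E_{n\in[N_i]}f_i(n)\int G_iW_{t,n}\,d\mu.
$$
By Lemma~\ref{L:system} we may apply Lemma~\ref{L:rational} to $\Phi$. Together with the last two identities and~\eqref{E:Pyth}, it gives
\begin{align*}
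\frac{\gamma_r^2}2=\lim_{i\to\infty}\int G_iD_i\,d\mu
&=L(\Phi)-L(\E(\Phi|\CI_r))\\
&=\lim_{t\to\infty}\big(L(\E(\Phi|\CI_t))-L(\E(\Phi|\CI_r))\big)\\
&\leq\sup_{t\geq r}\E_{n\in[t!]}\norm{W_{t,n}-W_{r,n}}\leq(e_\infty-e_r)^{1/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{T:1} and Corollary~\ref{C:sets}}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Since $W_{r,n}$ has period $r!$ in $n$ and $f\in\CM_{conv}$, we have in $L^2(\mu)$
$$
\lim_{N\to\infty}\E_{n\in[N]}f(n)W_{r,n}=\E_{b\in[r!]}M_f(r!,b)\,W_{r,b}.
$$
By Theorem~\ref{T:2}, the averages $\E_{n\in[N]}f(n)V_n$ therefore form a Cauchy sequence, and
$$
\lim_{N\to\infty}\E_{n\in[N]}f(n)V_n=\lim_{r\to\infty}\E_{b\in[r!]}M_f(r!,b)\,W_{r,b}.
$$
If $f$ is aperiodic, the right side is $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sets}]
A shift of a polynomial product is a polynomial product, so we may assume that $E=f^{-1}(K)$. Let $Q$ be a finite linear combination of characters of $\Gamma$. Theorem~\ref{T:1} gives
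$$
\E_{n\in[N]}\Big(Q(f(n))-\int Q\,dm_\Gamma\Big)V_n\longrightarrow0\quad\text{in }L^2(\mu).
$$
By Weyl's criterion $(f(n))$ is equidistributed in $\Gamma$. As $K$ has null boundary, it follows that $\E_{n\in[N]}|\one_K-Q|(f(n))$ tends to $\norm{\one_K-Q}_{L^1(m_\Gamma)}$. This norm can be made arbitrarily small, so the displayed convergence also holds with $\one_K$ in place of $Q$.
\end{proof}

\end{document}
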